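# The asymptotic volume of the Birkhoff polytope by matrix scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short real-variable proof of the Canfield–McKay formula for the volume of the Birkhoff polytope and of the transportation polytopes with constant margins. We rescale the rows and columns of a matrix of independent exponential variables so that it lies in the polytope. The result has an explicit, nearly constant density, and the volume is approximately the reciprocal of that constant. The proof also gives a smaller error term and allows a much wider range of shapes.

## 1. Introduction

Let $\mathcal T_{m,n}$ be the polytope of nonnegative $m\times n$ matrices with row sums $1$ and column sums $m/n$. The Birkhoff polytope is $\mathcal B_n=\mathcal T_{n,n}$. Write $\operatorname{vol}$ for Euclidean volume in dimension $(m-1)(n-1)$.

**Theorem A** (Canfield and McKay [8]). *Let $a,b>0$ be constants with $a+b<\frac12$. If $m,n\to\infty$ with $\max(m/n,n/m)\le\frac65a\log n$, then*

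$$
\operatorname{vol}(\mathcal T_{m,n})=\frac{1}{(2\pi)^{(m+n-1)/2}\,n^{(m-1)(n-1)}}\exp\Bigl(\frac13+mn-\frac{(m-n)^2}{12mn}+O(n^{-b})\Bigr). \tag{1}
$$

### Previous work

Canfield and McKay deduce (1), through Ehrhart theory, from their asymptotic enumeration of integer matrices [9]. The difficulty lies in that enumeration. It is a long saddle-point analysis of an oscillatory integral in $m+n$ variables, and it relies on a further integration lemma from [7].

Barvinok and Hartigan [2, 3] treat nonconstant margins when $m$ and $n$ have the same order. They also expand an oscillatory integral to fourth order near its saddle point and bound it elsewhere. The methods of [1, 4, 6] avoid such integrals, but their general estimates lose factors exponential in $m+n$ or worse.

Cappellini, Sommers, Bruzda and Życzkowski [10] computed the density of the doubly stochastic scaling of a random square matrix. They used its value at the centre of $\mathcal B_n$ as a heuristic estimate of the reciprocal volume. Their formula is our starting point.

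### What is new

Throughout, $m,n\ge2$. Put

$$
V=\operatorname{vol}(n\mathcal T_{m,n}),\qquad V_0=\frac{\Gamma(mn)}{\Gamma(n)^m\,\Gamma(m)^n\,m^{(n-1)/2}\,n^{(m-1)/2}},
$$

$$
\delta=\frac1m+\frac1n,\qquad \varepsilon=4\sqrt{\frac{\log (mn)}{\min(m,n)}}.
$$

The number $V_0$ is the continuous form of Good's independence estimate (see [9]). Note that $\delta\le\varepsilon^2$.

**Theorem 1.** *If $\varepsilon\le1/200$, then*

$$
\frac12-60\varepsilon\ \le\ \log\frac{V}{V_0}\ \le\ \frac12+50\delta .
$$

*Deduction of Theorem A.* Stirling's formula $\log\Gamma(x)=(x-\frac12)\log x-x+\frac12\log 2\pi+\frac1{12x}+O(x^{-3})$ gives

$$
\log V_0=mn-\frac{m+n-1}{2}\log2\pi-\frac16-\frac{(m-n)^2}{12mn}+O\Bigl(\frac m{n^3}+\frac n{m^3}\Bigr).
$$

Since $V=n^{(m-1)(n-1)}\operatorname{vol}(\mathcal T_{m,n})$, Theorem 1 gives (1) with error term $O(\varepsilon+m/n^3+n/m^3)$. Under the hypothesis of Theorem A, this is $O(n^{-1/2}\log n)=O(n^{-b})$. ∎

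Thus (1) holds with error $o(1)$ whenever $m=o(n^3)$ and $n=o(m^3)$. For $\mathcal B_n$ the error is $O(\sqrt{\log n/n})$. Canfield and McKay suggested that the true error for $\mathcal B_n$ is $O(1/n)$; we obtain this for the upper bound only.

The main contribution is the proof, which needs no lattice-point counts and no complex or Fourier integrals. Beyond calculus, linear algebra and basic probability, it uses only the Brunn–Minkowski inequality.

The plan is as follows. The density of the scaled random matrix is $1/V_0$ times two factors (Section 2). If $S_1$ denotes the variance of the entries, these factors are roughly $e^{-S_1}$ and $e^{S_1/2}$. Typically $S_1\approx1$, which accounts for the constant $e^{1/2}$. Each half of Theorem 1 then needs only one-sided estimates (Sections 3 and 4).

## 2. An exact identity

We write $\operatorname{av}$ for an arithmetic mean, $|\cdot|$ for the Euclidean norm, $\mathbf 1$ for an all-ones vector and $J$ for the all-ones $m\times n$ matrix.

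Let $P$ be the set of positive $m\times n$ matrices in which every row and every column has mean $1$. This is the relative interior of $n\mathcal T_{m,n}$, so it has volume $V$. For $X\in P$ put $B=(X-J)/\sqrt{mn}$. Then $B\mathbf 1=0$, $B^T\mathbf 1=0$ and

$$
\frac{XX^T}{mn}=BB^T+\frac{\mathbf 1\mathbf 1^T}{m}. \tag{2}
$$

Let $\lambda_1,\dots,\lambda_m\ge0$ be the eigenvalues of $BB^T$, and set

$$
S_1=\sum_k\lambda_k=\operatorname{av}_{i,j}X_{ij}^2-1,\qquad S_2=\sum_k\lambda_k^2,\qquad D=\prod_k(1-\lambda_k).
$$

The function $\phi(x)=x-\log(1+x)$ satisfies

$$
\phi(x)\ge\frac{x^2}2-\frac{x^3}3\quad(x>-1),\qquad \phi(x)\le(1+|x|)\frac{x^2}2\quad(|x|\le\tfrac13). \tag{3}
$$

In the first inequality the difference of the two sides has derivative $x^3/(1+x)$. The second follows from the power series.

Let $g_1,\dots,g_n$ be independent gamma variables with shape $m$ and mean $1$. Then

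$$
\mathbb E(g_j-1)^2=\frac1m,\qquad \mathbb E(g_j-1)^3=\frac2{m^2},\qquad \mathbb Ee^{\theta(g_j-1)}=e^{m\phi(-\theta/m)}\quad(\theta<m). \tag{4}
$$

Put $\bar g=\operatorname{av}_jg_j$ and $y=g/\bar g$. It is standard that $\bar g$ is independent of $y$ and is gamma with shape $mn$ and mean $1$. We write $\mathbb E_y$ for expectation over these variables with $X$ fixed. Define

$$
z=\frac1nX(y-\mathbf 1)=\sqrt{\frac mn}\,B(y-\mathbf 1),\qquad \Phi=n\sum_{i=1}^m\phi(z_i).
$$

Since $\sum_i z_i=0$, we have $e^{\Phi}=\prod_i(1+z_i)^{-n}=\prod_i\bigl((Xy)_i/n\bigr)^{-n}$.

The first assertion of the next lemma is Sinkhorn's theorem [16]. For $m=n$, the identity (5) is essentially the formula of [10]. We prove both.

**Lemma 2.** *Every positive $m\times n$ matrix $Z$ has a unique factorization $Z_{ij}=u_iX_{ij}v_j$ with $X\in P$, positive vectors $u,v$, and $\operatorname{av}_jv_j=1$. For every $X\in P$, all $\lambda_k$ are less than $1$.*

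*If the $Z_{ij}$ are independent exponential variables of mean $1$, then for Borel sets $A\subseteq P$ and $U\subseteq\mathbb R^n$,*

$$
V_0\;\mathbb P\bigl(X(Z)\in A,\ v(Z)\in U\bigr)=\int_A D\;\mathbb E_y\bigl[e^{\Phi}1_{\{y\in U\}}\bigr]\,dX. \tag{5}
$$

*Proof.* Let $L$ be the space of matrices of the form $(s_i+t_j)$. Then $P$ is the set of positive matrices in $J+L^\perp$.

The function $w\mapsto\sum_{i,j}(Z_{ij}e^{-w_{ij}}+w_{ij})$ on $L$ is strictly convex and tends to infinity with $|w|$, so it has exactly one critical point. A point $w$ is critical precisely when $(Z_{ij}e^{-w_{ij}})\in J+L^\perp$. Hence

$$
(X,w)\longmapsto Z=(X_{ij}e^{w_{ij}})
$$

is a bijection from $P\times L$ onto the positive matrices. This proves the first assertion.

The derivative of this map sends $(H,h)\in L^\perp\oplus L$ to $\bigl(e^{w_{ij}}(H_{ij}+X_{ij}h_{ij})\bigr)$. Without the factors $e^{w_{ij}}$, it is block triangular and is the identity on $L^\perp$. So the Jacobian is $e^{\sum w_{ij}}$ times the determinant of the positive definite form $\sum X_{ij}h_{ij}^2$ on $L$.

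Parametrize $L$ isometrically by $h_{ij}=p_i/\sqrt n+q_j/\sqrt m$, with $p\in\mathbb R^m$ and $q\in\mathbf 1^\perp\subset\mathbb R^n$. The form becomes

$$
|p|^2+2p^TBq+|q|^2=|p+Bq|^2+q^T(I-B^TB)q .
$$

Since $B\mathbf 1=0$, its determinant is $D$, and positive definiteness gives $\lambda_k<1$ for all $k$.

Now write $w_{ij}=s_i+t_j$ with $t\perp\mathbf 1$, so that $dw=n^{m/2}m^{(n-1)/2}\,ds\,dt$. Let $e^t=(e^{t_j})_j$. Since $Z$ has density $e^{-\sum Z_{ij}}$, the triple $(X,s,t)$ has density

$$
n^{m/2}m^{(n-1)/2}\,D\,\prod_i\exp\bigl(ns_i-e^{s_i}(Xe^t)_i\bigr).
$$

Integrate out $s$, using $\int_{\mathbb R}\exp(kx-ce^x)\,dx=\Gamma(k)c^{-k}$. The pair $(X,t)$ has density

$$
n^{m/2}m^{(n-1)/2}\,\Gamma(n)^m\,D\,\prod_i(Xe^t)_i^{-n}. \tag{6}
$$

For comparison, the vector $(\log(mg_j))_j$ has density $\Gamma(m)^{-n}\prod_j\exp(mx_j-e^{x_j})$. Write $x=t+r\mathbf 1$, so that $dx=\sqrt n\,dt\,dr$, and integrate out $r$ in the same way. The projection of this vector onto $\mathbf 1^\perp$ has density

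$$
\sqrt n\;\Gamma(m)^{-n}\,\Gamma(mn)\,\Bigl(\sum_je^{t_j}\Bigr)^{-mn}. \tag{7}
$$

The vector $e^t/\operatorname{av}_je^{t_j}$ is $v$ in the first setting and $y$ in the second. The ratio of (6) to (7) is therefore $De^\Phi/V_0$, which proves (5). ∎

## 3. The upper bound

**Lemma 3.** *If $X$ is uniformly distributed on $P$, then $\mathbb ES_1\le1$ and $\mathbb ES_2\le27\delta$.*

Moment asymptotics for uniform doubly stochastic matrices appear in [11], but they are deduced from Theorem A. Here we argue directly.

*Proof.* Write $a=X_{11}$, $b=X_{12}$, $c=X_{21}$, $d=X_{22}$. The law of $X$ is invariant under row and column permutations, so $\mathbb Ea=1$.

We first recall the proof of the classical bound

$$
\mathbb Ea^k\le k!\qquad(k=1,2,\dots), \tag{8}
$$

which goes back to Berwald [5]. By the Brunn–Minkowski inequality, $F(x)=\mathbb P(a\ge x)$ is log-concave. Also $F(0)=1$, and $F(x)=0$ for $x\ge n$. So there is an $x_0\ge0$ such that $F(x)\ge e^{-x}$ for $0\le x<x_0$ and $F(x)\le e^{-x}$ for $x>x_0$. Both functions have integral $1$ on $[0,\infty)$, so

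$$
\mathbb Ea^k-k!=k\int_0^\infty(x^{k-1}-x_0^{k-1})\bigl(F(x)-e^{-x}\bigr)\,dx\le0 .
$$

In particular, $\mathbb ES_1=\mathbb Ea^2-1\le1$.

To bound $S_2$, consider the usual switch $(a,b,c,d)\mapsto(a+x,b-x,c-x,d+x)$, which preserves all row and column sums. The function $a^2bcd$ vanishes at both ends of every chord of $P$ in this direction. Its derivative in this direction therefore has mean zero:

$$
2\,\mathbb E\,abcd=\mathbb E\,a^2cd+\mathbb E\,a^2bd-\mathbb E\,a^2bc. \tag{9}
$$

Put $\kappa=mn/((m-1)(n-1))$. In $\mathbb E\,a^2cd$, symmetry lets us replace $d$ by the mean of $X_{22},\dots,X_{2n}$, which is at most $n/(n-1)$. We can then replace $c$ by the mean of $X_{21},\dots,X_{m1}$, which is at most $m/(m-1)$. Thus $\mathbb E\,a^2cd\le\kappa\,\mathbb Ea^2$, and likewise $\mathbb E\,a^2bd\le\kappa\,\mathbb Ea^2$. The same averaging gives

$$
\mathbb E\,a^2bc=\mathbb E\Bigl[a^2\,\frac{n-a}{n-1}\,\frac{m-a}{m-1}\Bigr]\ge\kappa\bigl(\mathbb Ea^2-\delta\,\mathbb Ea^3\bigr).
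$$

So (9) and (8) give

$$
\mathbb E\,abcd\le\tfrac12\kappa\bigl(\mathbb Ea^2+\delta\,\mathbb Ea^3\bigr)\le\kappa(1+3\delta).
$$

Squaring (2) and taking traces gives

$$
1+S_2=\operatorname{av}_{i,k,j,l}X_{ij}X_{il}X_{kj}X_{kl}.
$$

A fraction $1/\kappa$ of these terms have $i\ne k$ and $j\ne l$, and each has mean $\mathbb E\,abcd$. The others form a fraction at most $\delta$, and each has mean at most $\mathbb Ea^4\le24$ by Hölder's inequality. Hence $1+\mathbb ES_2\le1+3\delta+24\delta$. ∎

*Proof of the upper bound in Theorem 1.* Fix $X\in P$. We have $\bar gz_i=\sqrt{m/n}\,\sum_jB_{ij}(g_j-1)$, and $\bar g$ is independent of $z$. By (4),

$$
n\sum_i\mathbb E_yz_i^2=\frac{S_1}{\mathbb E\bar g^2}=\frac{mn}{mn+1}S_1,\qquad
n\sum_i\mathbb E_yz_i^3=\frac{2\sum_{i,j}B_{ij}^3}{\sqrt{mn}\;\mathbb E\bar g^3}\le\frac2mS_1 .
$$

The last step uses $B_{ij}\le\sqrt{n/m}$ and $\mathbb E\bar g^3\ge1$. Now (3) gives $\mathbb E_y\Phi\ge(\frac12-\frac1m)S_1$.

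Since $e^\lambda\ge1+\lambda$ and $0\le\lambda_k<1$, we also have $De^{S_1}\ge\prod_k(1-\lambda_k^2)\ge1-S_2$. By Jensen's inequality,

$$
D\,\mathbb E_ye^\Phi\ \ge\ (1-S_2)\,e^{-(1/2+1/m)S_1}\ \ge\ e^{-(1/2+1/m)S_1}-S_2 .
$$

Average this over uniform $X\in P$. By (5) with $A=P$ and $U=\mathbb R^n$, the left side has mean $V_0/V$. Lemma 3 and Jensen's inequality give

$$
\frac{V_0}V\ \ge\ e^{-1/2-1/m}-27\delta\ \ge\ e^{-1/2}(1-46\delta)\ \ge\ e^{-1/2-50\delta},
$$

where the last step uses $\delta\le200^{-2}$. ∎

## 4. The lower bound

Assume $\varepsilon\le1/200$. We apply (5) with

$$
A=\Bigl\{X\in P:\ S_1\ge1-29\varepsilon,\ \ \max_k\lambda_k\le\tfrac23\Bigr\},\qquad U=[1-5\varepsilon,\,1+5\varepsilon]^n .
$$

Lemma 4 bounds the left side of (5) from below, and Lemma 5 bounds the integrand from above.

**Lemma 4.** *For the exponential matrix $Z$ of Lemma 2, $\ \mathbb P\bigl(X(Z)\in A,\ v(Z)\in U\bigr)\ge1-\delta$.*

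General concentration results for scaling factors appear in [13, 15]. We need only the overlap argument of Dobrushin [12].

*Proof.* Consider the following conditions.

1. Every row and every column of $Z$ has mean in $[1-\varepsilon,1+\varepsilon]$.
2. The entrywise minimum of any two rows, or of any two columns, has mean at least $(1-\varepsilon)/2$.
3. $\operatorname{av}_{i,j}Z_{ij}^2\ge2-\varepsilon$.

By Chernoff's bound and (3), the mean of $k\ge\min(m,n)$ independent standard exponentials lies outside $[1-\varepsilon,1+\varepsilon]$ with probability at most

$$
e^{-k\phi(\varepsilon)}+e^{-k\phi(-\varepsilon)}\le2e^{-k\varepsilon^2/4}\le2(mn)^{-4}.
$$

Twice the minimum of two independent standard exponentials is again standard exponential. So condition 1 or 2 fails with probability at most $2(m^2+n^2)(mn)^{-4}\le1/\min(m,n)$. By Chebyshev's inequality, condition 3 fails with probability at most $20/(mn\varepsilon^2)\le1/\max(m,n)$.

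It remains to show that conditions 1–3 imply $v\in U$ and $X\in A$. We twice use the fact that, if $0\le f_j\le M$ for all $j$, then

$$
\operatorname{av}_j\,(r_j-r_j')f_j\le M\operatorname{av}_j\bigl(r_j-\min(r_j,r_j')\bigr). \tag{10}
$$

*The scaling factors.* Let $R_u=\max u/\min u$ and $R_v=\max v/\min v$. Temporarily rescale $u$ and $v$ so that $\max v=1$, keeping the products $u_iv_j$ fixed. Then $f_j=1/v_j-1$ lies in $[0,R_v-1]$. Because the rows of $X$ have mean $1$, we have $u_i=\operatorname{av}_jZ_{ij}(1+f_j)$. Conditions 1 and 2, together with (10), give

$$
1-\varepsilon\le u_i\le(1+\varepsilon)R_v,\qquad u_i-u_k\le2\varepsilon+\frac{1+3\varepsilon}2(R_v-1)
$$

for all $i,k$. Consequently

$$
(1-\varepsilon)(R_u-1)\le2\varepsilon+\frac{1+3\varepsilon}2(R_v-1).
$$

By transposition, the same holds with $u$ and $v$ exchanged. So $R=\max(R_u,R_v)$ satisfies $R-1\le4\varepsilon/(1-5\varepsilon)\le5\varepsilon$. In the normalization $\operatorname{av}_jv_j=1$, this gives $v\in U$.

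*The variance.* We also have $u_iv_j\le(1+\varepsilon)R\le1+7\varepsilon$, so

$$
X_{ij}\ge(1-7\varepsilon)Z_{ij}. \tag{11}
$$

By condition 3, $S_1\ge(1-14\varepsilon)(2-\varepsilon)-1\ge1-29\varepsilon$.

*The eigenvalues.* By (11) and condition 2, the entrywise minimum of any two rows of $X$ has mean at least $1/3$. Let $\xi$ be an eigenvector of $BB^T$ with eigenvalue $\lambda>0$. Then $\xi\perp\mathbf 1$, so $\xi$ is not constant. Scale it so that its largest entry $\xi_i$ and its smallest entry $\xi_k$ differ by $1$. The vector $f=X^T\xi/m-\xi_k\mathbf 1$ has entries in $[0,1]$. By (2) and (10),

$$
\lambda=\lambda(\xi_i-\xi_k)=\operatorname{av}_j\,(X_{ij}-X_{kj})f_j\le\tfrac23 .
$$

Thus $X\in A$. ∎

**Lemma 5.** *For every $X\in A$, $\ D\,\mathbb E_y\bigl[e^\Phi1_{\{y\in U\}}\bigr]\le e^{-1/2+57\varepsilon}$.*

*Proof.* Put $\beta=1+10\varepsilon$. We claim that for every $\theta\in\mathbb R^n$,

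$$
\mathbb E_y\bigl[e^{\langle\theta,\,y-\mathbf 1\rangle}1_{\{y\in U\}}\bigr]\le e^{\beta|\theta|^2/(2m)}. \tag{12}
$$

Let $K=\{j:|\theta_j|\le10\varepsilon m\}$. For $j\notin K$ and $y\in U$, we have the pointwise bound $\theta_j(y_j-1)\le5\varepsilon|\theta_j|\le\theta_j^2/(2m)$. Use this bound for each $j\notin K$, and then drop the indicator. Since $y=\mathbb E[g\mid y]$, Jensen's inequality, (4) and (3) bound what remains:

$$
\mathbb E_y\prod_{j\in K}e^{\theta_j(y_j-1)}\le\prod_{j\in K}\mathbb Ee^{\theta_j(g_j-1)}\le\prod_{j\in K}e^{\beta\theta_j^2/(2m)}.
$$

This proves (12).

Each $z_i$ is a weighted mean of the numbers $y_j-1$. So for $y\in U$ we have $|z_i|\le5\varepsilon$, and (3) gives $\Phi\le\frac12\beta m\,|B(y-\mathbf 1)|^2$.

We linearize this square in the standard way (as in [14]). If $\gamma$ is an independent standard Gaussian vector in $\mathbb R^m$, then $e^{|x|^2/2}=\mathbb E_\gamma e^{\langle\gamma,x\rangle}$. Take $x=\sqrt{\beta m}\,B(y-\mathbf 1)$ and apply (12) with $\theta=\sqrt{\beta m}\,B^T\gamma$. Since $\beta^2\lambda_k\le3/4$, we get

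$$
\mathbb E_y\bigl[e^\Phi1_{\{y\in U\}}\bigr]\le\mathbb E_\gamma\, e^{\beta^2|B^T\gamma|^2/2}=\prod_k(1-\beta^2\lambda_k)^{-1/2}.
$$

Finally, $1-\lambda_k\le e^{-\lambda_k}$ and

$$
\frac{1-\lambda_k}{1-\beta^2\lambda_k}\le1+4(\beta^2-1)\lambda_k\le e^{84\varepsilon\lambda_k}.
$$

Therefore

$$
D\,\mathbb E_y\bigl[e^\Phi1_{\{y\in U\}}\bigr]\le e^{-(1/2-42\varepsilon)S_1}\le e^{-(1/2-42\varepsilon)(1-29\varepsilon)}\le e^{-1/2+57\varepsilon}.\qquad∎
$$

*Proof of the lower bound in Theorem 1.* By (5) and Lemmas 4 and 5,

$$
(1-\delta)V_0\le e^{-1/2+57\varepsilon}\,V .
$$

Since $\delta\le\varepsilon^2$, this gives $\log(V/V_0)\ge\frac12-60\varepsilon$. This completes the proof of Theorem 1, and hence of Theorem A. ∎
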